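# A posteriori error control uniform in the interface width, and the sharp mesh condition, for the Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a residual-based a posteriori criterion for fully discrete finite element approximations of the Cahn–Hilliard equation that is uniform in the interface width $\varepsilon$. In two and three dimensions, suppose that $\varepsilon$, the initial error and a computable estimator are small, with no relation between them. Then the numerical solution is close to the exact solution and to the Mullins–Sekerka flow for as long as that flow is smooth. Beyond singularities, subsequences converge to varifold solutions. It follows that linear elements on arbitrary shape-regular meshes capture the interface motion if $h=o(\varepsilon^{3/2})$, and that energy-decreasing backward Euler steps need no coupling between $\tau$ and $\varepsilon$. The mesh condition is sharp: for every $c>0$ there are quasi-uniform meshes with $h\le c\,\varepsilon^{3/2}$ on which a curved interface does not move at all.

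## 1 Introduction

In this paper we determine how finely a finite element method must resolve a diffuse interface in order to compute the correct interface motion for the Cahn–Hilliard equation, and how this can be checked from the computed solution. We use linear finite elements on meshes that may change from step to step, and the backward Euler method. Our starting point is the a posteriori analysis of Bullerjahn and Lantelme [7]. Their bound contains a factor $\exp(c\varepsilon^{-3}t)$, and so loses its information long before the interfaces move.

The main contributions are the following.

1. A computable estimator controls the error uniformly in $\varepsilon$. It does not have to be smaller than any power of $\varepsilon$, and no eigenvalue enters (Theorem 4.5). The same estimator gives convergence to weak solutions through topological changes (Theorem 4.3).
2. On a fixed shape-regular mesh the estimator tends to zero if $h=o(\varepsilon^{3/2})$ and $\tau\to0$, provided the implicit steps decrease the energy. Such steps always exist (Theorem 5.1).
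3. The condition $h=o(\varepsilon^{3/2})$ cannot be weakened (Theorem 5.2).

The equation goes back to [8]. Pego [23] formally identified its limit for $\varepsilon\to0$ as the Mullins–Sekerka flow. Alikakos, Bates and Chen [1] proved this for initial data given by a high-order expansion, using the spectral estimate of [9]. Chen [10] proved global convergence to varifold solutions.

The numerical analysis has followed the spectral approach. Feng and Prohl [12] obtained error bounds polynomial in $1/\varepsilon$ and convergence to the Mullins–Sekerka flow. They use the data of [1], and $h$ and $\tau$ must be below high powers of $\varepsilon$. Such restrictions persist: the recent analysis [15] of a Cahn–Hilliard–Navier–Stokes scheme uses $\tau\le C\varepsilon^{5d+16}$. The a posteriori bounds in [13, 3, 4] depend on a principal eigenvalue and require the estimator to be below a high power of $\varepsilon$. The closest result to ours is by Nochetto and Verdi [22], who proved convergence for the double obstacle Allen–Cahn equation on acute meshes if $\tau,h^2=o(\varepsilon^3)$. Their proof rests on the comparison principle, which the Cahn–Hilliard equation lacks. To our knowledge, no sharp mesh condition was known for the Cahn–Hilliard equation.

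We do not linearize the equation. An elliptic reconstruction [19] turns the discrete solution into a function with a slightly perturbed chemical potential, and we pass to the limit as in [10]. For unperturbed potentials in a Sobolev space, integrality of the limit is due to Tonegawa [27] and Röger and Tonegawa [25]. We need a perturbed version, which we reduce to the theorem of Röger and Schätzle [24] by a potential estimate in the spirit of [6].

To identify the limit we use the relative energy and the splitting into good and bad times of Fischer, Hensel, Laux and Simon [14]. Their weak–strong uniqueness principle concerns the solutions of [16], which satisfy the sharp dissipation inequality. Our steps retain only half of the dissipation, and we recover the other half by a chain rule.

The paper is organized as follows. Section 2 introduces the equation and its limit, and Section 3 the discretization and the estimator. Section 4 contains the reliability analysis, and Section 5 the sharp mesh condition. Two lemmas on graphs are proved in the appendix.

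## 2 The Cahn–Hilliard equation and its sharp interface limit

### 2.1 The equation and the Mullins–Sekerka flow

Let $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$, and let $T>0$ and $0<\varepsilon\le1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and consider
$$
\partial_tu_\varepsilon=\Delta w_\varepsilon,\qquad w_\varepsilon=-\varepsilon\Delta u_\varepsilon+\varepsilon^{-1}f(u_\varepsilon),\qquad f=F'. \tag{2.1}
$$
Here $F(r)=\frac14(1-r^2)^2$ for $|r|\le2$. As in [7, Section 4.1], $F$ is continued by its second-order Taylor polynomials at $\pm2$. A computed solution with values in $[-2,2]$ does not see this modification. We have $-1\le f'\le11$, $F(r)\simeq(|r|-1)^2$ and $f^2\le CF$.

**Remark 2.1.** By even reflection, this setting includes Neumann conditions on a cube, the case $K=L=\infty$ of [7]. We do not treat dynamic boundary conditions.

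We define the energy density, the discrepancy and the stress tensor by
$$
e(v)=\tfrac\varepsilon2|\nabla v|^2+\tfrac1\varepsilon F(v),\qquad e^-(v)=\tfrac\varepsilon2|\nabla v|^2-\tfrac1\varepsilon F(v),\qquad \mathsf T(v)=e(v)I-\varepsilon\nabla v\otimes\nabla v .
$$
We also set $E(v)=\int e(v)$ and $\|z\|_\varepsilon^2=\varepsilon\|\nabla z\|^2+\varepsilon^{-1}\|z\|^2$. Since $\sqrt F$ is Lipschitz, for $\|z\|_\varepsilon\le1$ we have
$$
\|\mathsf g(v+z)-\mathsf g(v)\|_{L^1}\le C\big(1+E(v)^{1/2}\big)\|z\|_\varepsilon,\qquad \mathsf g\in\{e,e^-,\mathsf T\}. \tag{2.2}
$$
Suppose that $v\in H^2$, $W\in H^1$ and $\rho\in L^2$ satisfy
$$
-\varepsilon\Delta v+\varepsilon^{-1}f(v)=W+\rho . \tag{2.3}
$$
Then $\operatorname{div}\mathsf T(v)=(W+\rho)\nabla v$. Hence, for bounded vector fields $X\in H^1$,
$$
\int\mathsf T(v):DX=(v,\operatorname{div}(WX))-(\rho,X\cdot\nabla v). \tag{2.4}
$$

Let $\sigma=\int_{-1}^1\sqrt{2F}$, and let $P$ denote the perimeter. We use Modica's theorem [21] in the following form. If $\varepsilon_k\to0$ and $E(v_k)$ is bounded, then a subsequence of $v_k$ converges in $L^2$ to some $2\chi_A-1$, and each weak limit of $e(v_k)\,dx$ dominates $\sigma|\nabla\chi_A|$.

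A *classical solution* of the Mullins–Sekerka flow is a smooth family of open sets $\bar A_t$, $t\in[0,T]$, with smooth nonempty boundaries $\bar\Gamma_t$, together with $\bar w(t)\in H^1$, such that
$$
2\bar w=\sigma\bar H\ \text{ on }\bar\Gamma_t,\qquad (\nabla\bar w,\nabla\phi)+2\int_{\bar\Gamma_t}\bar V\phi=0\quad\text{for all }\phi\in H^1. \tag{2.5}
$$
Here $\bar V$ is the outward normal velocity, and $\bar H$ is the tangential divergence of the outer normal. We set $\bar u=2\chi_{\bar A_t}-1$. By elliptic regularity on both sides of $\bar\Gamma_t$, the function $\bar w(t)$ is Lipschitz, uniformly in $t$.

### 2.2 Weak formulation of the limit problem

We identify an integral $(d-1)$-varifold with its weight measure $\mu$, and write $H_\mu$ for its generalized mean curvature [26]. A *varifold solution* with initial set $A_0$ is a pair $(u,w)$ with the following properties.

i) We have $u=2\chi_{A_t}-1\in C([0,T];L^2)$, $w\in L^2(0,T;H^1)$ and $\partial_tu=\Delta w$.

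ii) There is a non-increasing function $\mathcal E$ with $\mathcal E(0)=\sigma P(A_0)$ and $\mathcal E(t)\ge\sigma P(A_t)$ for all $t$. There is a measurable function $D\ge\|\nabla w\|^2$ with $\mathcal E'\le-\frac12D$ almost everywhere.

iii) For almost every $t$ there is a measure $\mathbf V_t\ge0$ on $\Omega\times\mathbb S^{d-1}$ of mass $\mathcal E(t)/\sigma$ such that, for all $X\in C^1$,
$$
\int X\cdot n\,d\mathbf V_t=\int_{A_t}\operatorname{div}X,\qquad \sigma\int(I-n\otimes n):DX\,d\mathbf V_t=(u,\operatorname{div}(wX)). \tag{2.6}
$$

iv) There is a non-decreasing function $\Lambda$ with the following property. For almost every $t$, some integral varifold $\mu_t\ge|\nabla\chi_{A_t}|$ has mass $\mathcal E(t)/\sigma$ and satisfies $\|H_{\mu_t}\|_{L^4(\mu_t)}\le\Lambda(D(t))$.

Suppose that $\mathcal E(t)=\sigma P(A_t)$. The first identity in (2.6) then forces $\mathbf V_t=|\nabla\chi_{A_t}|\otimes\delta_\nu$, where $\nu$ is the outer normal of $\Gamma=\partial^*A_t$. The second becomes the Gibbs–Thomson law
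$$
\sigma\int_\Gamma\operatorname{div}_\Gamma X=(u,\operatorname{div}(wX)). \tag{2.7}
$$

## 3 Full discretization by finite elements and the backward Euler method

**Meshes and time steps.** Let $0=t_0<\dots<t_N=T$ and $\tau_n=t_n-t_{n-1}$. Let $\mathcal T_n$ be conforming simplicial meshes of $\Omega$ with a common shape-regularity constant. We assume no relation between consecutive meshes. The space $\mathcal V_n$ consists of the continuous piecewise linear functions on $\mathcal T_n$. We write $h_K$ for the diameter of an element, $h$ for the largest diameter in all meshes, and $\tau=\max\tau_n$.

**Full discretization.** Given $U^0\in\mathcal V_0$, we consider any $U^n,W^n\in\mathcal V_n$ such that, for all $\zeta\in\mathcal V_n$,
$$
\begin{aligned}
(U^n-U^{n-1},\zeta)+\tau_n(\nabla W^n,\nabla\zeta)&=0,\\
\varepsilon(\nabla U^n,\nabla\zeta)+\varepsilon^{-1}(f^n,\zeta)&=(W^n,\zeta).
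\end{aligned}\tag{3.1}
$$
The function $f^n\in L^2$ is arbitrary. The implicit scheme has $f^n=f(U^n)$. A linearly implicit scheme, as in [7], takes $f(U^{n-1})$ or its interpolant. Testing with $\zeta=1$ shows that mass is conserved. We set $U(0)=U^0$, and $(U,W)(t)=(U^n,W^n)$ on $(t_{n-1},t_n]$.

**Error indicators.** Let $r^n=W^n-\varepsilon^{-1}f^n$ and $m_K=\min\{h_K/\varepsilon,1\}$. We define the spatial, linearization, energy and mesh-change indicators by
$$
\begin{aligned}
(\eta_h^n)^2&=\sum_{K\in\mathcal T_n}\Big(\varepsilon^{-1}m_K^4\|r^n\|_{L^2(K)}^2+m_K^3\big\|[\partial_\nu U^n]\big\|_{L^2(\partial K)}^2\Big),\\
\eta_F^n&=\varepsilon^{-3/2}\|f^n-f(U^n)\|,\\
\eta_E&=\sum_{n=1}^N\Big(E(U^n)+\tfrac12\tau_n\|\nabla W^n\|^2-E(U^{n-1})\Big)_+,\\
\eta_c&=\sum_{n=1}^{N-1}\ \sum_{K\in\mathcal T_n\triangle\mathcal T_{n+1}}h_K^2\|U^n\|_{L^1(K)} .
\end{aligned}
$$
With $\eta^n=\eta_h^n+\eta_F^n$, the estimator is
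$$
\eta=\Big(\sum_{n=1}^N\tau_n(\eta^n)^2\Big)^{1/2}+\eta_E+\eta_c+h+\tau . \tag{3.2}
$$
If $E_*\ge E(U^0)+\eta_E$, then for all $n$
$$
E(U^n)+\tfrac12\int_0^{t_n}\|\nabla W\|^2\,dt\le E_* . \tag{3.3}
$$
In this section, $C$ depends only on $E_*$, $T$ and the shape regularity.

### 3.1 Comparison with the continuous equations

**Lemma 3.1 (elliptic reconstruction).** *There are $v^n\in H^2$, with the same mean as $U^n$, and $\rho^n\in L^2$ such that $(v^n,W^n,\rho^n)$ solves (2.3) and*
$$
\varepsilon^{-1/2}\|\rho^n\|\le C\eta^n,\qquad \|U^n-v^n\|_\varepsilon^2\le C\varepsilon^{1/2}\eta^n\big(1+\varepsilon\|\nabla W^n\|+\eta^n\big).
$$

*Proof.* We omit the index on $U$, $W$, $r$, $v$ and $\rho$. The residual $R(\phi)=\varepsilon(\nabla U,\nabla\phi)-(r,\phi)$ vanishes on $\mathcal V_n$. Define $z\in H^1$ by
$$
\varepsilon(\nabla z,\nabla\phi)+\varepsilon^{-1}(z,\phi)=R(\phi)\qquad\text{for all }\phi\in H^1 ,
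$$
and put $v=U-z$. Then $z$ has mean zero and $-\varepsilon\Delta v=r+\varepsilon^{-1}z$. So $v\in H^2$, and (2.3) holds with $\rho=\varepsilon^{-1}(z+f(v)-f^n)$. In particular,
$$
\varepsilon^{-1/2}\|\rho\|\le12\,\varepsilon^{-3/2}\|z\|+\eta_F^n .
$$

We estimate $\|z\|$ by duality, with weights as in [28]. Let $\phi-\varepsilon^2\Delta\phi=z$. Let $N_K$ be the sum of the $L^2$ norms of $\phi$, $\varepsilon\nabla\phi$ and $\varepsilon^2D^2\phi$ over the patch of $K$, so that $\sum_KN_K^2\le C\|z\|^2$. If $\phi_h$ is the $L^2$-stable Clément interpolant, then $\psi=\phi-\phi_h$ satisfies
$$
\|\psi\|_{L^2(K)}\le Cm_K^2N_K,\qquad \|\nabla\psi\|_{L^2(K)}\le C\varepsilon^{-1}m_KN_K .
$$
The multiplicative trace inequality gives $\|\psi\|_{L^2(\partial K)}\le C\varepsilon^{-1/2}m_K^{3/2}N_K$. Integrating by parts on each element, we obtain
$$
\|z\|^2=\varepsilon R(\psi)\le C\varepsilon^{3/2}\eta_h^n\|z\| .
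$$
This proves the first estimate.

Since $r$ has mean zero and $f^2\le CF$,
$$
\|r\|\le C\|\nabla W\|+\varepsilon^{-1}\|f^n\|\le C\big(\|\nabla W\|+\varepsilon^{-1/2}+\varepsilon^{1/2}\eta_F^n\big). \tag{3.4}
$$
From $R(U)=0$ we get $\varepsilon(\nabla z,\nabla U)=-\varepsilon^{-1}(z,U)$. Hence
$$
\|z\|_\varepsilon^2=R(z)=-\varepsilon^{-1}(z,U)-(r,z).
$$
The second estimate follows from $\|U\|\le C$, (3.4) and the bound for $\|z\|$. ∎

**Lemma 3.2 (mass balance).** *For $\phi\in C^2(\Omega)$ and $t\in[0,T]$,*
$$
\Big|(U(t)-U^0,\phi)+\int_0^t(\nabla W,\nabla\phi)\,ds\Big|\le C\|\phi\|_{C^2}\big(h+\tau^{1/2}+\eta_c\big).
$$

*Proof.* Let $\psi_n$ be the error of the nodal interpolant of $\phi$ on $\mathcal T_n$. For $t=t_m$, by (3.1) and summation by parts, the expression inside the absolute value equals
$$
(U^m,\psi_m)-(U^0,\psi_1)+\sum_{n=1}^{m-1}(U^n,\psi_n-\psi_{n+1})+\sum_{n=1}^m\tau_n(\nabla W^n,\nabla\psi_n).
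$$
On each element we have $|\psi_n|+h_K|\nabla\psi_n|\le Ch_K^2\|\phi\|_{C^2}$. Moreover, $\psi_n=\psi_{n+1}$ on the elements common to both meshes. With (3.3) this proves the claim at the nodes. Other times add at most $C\tau^{1/2}\|\phi\|_{C^1}$. ∎

## 4 Reliability analysis

We first study the perturbed equation (2.3) at a fixed time. We then pass to the limit in the scheme, and finally compare the limit with the classical solution.

### 4.1 Reduction to bounded diffuse Willmore energy

We use the following result, which is stated in [24] for $C^2$ functions and extends to $H^2$ by density.

**Theorem 4.1 (Röger and Schätzle [24, Theorems 4.1 and 5.1, Proposition 4.9]).** *Let $\varepsilon_k\to0$, and let $v_k\in H^2$ satisfy $|v_k|\le2$ and*
$$
E(v_k)+\varepsilon_k^{-1}\big\|-\varepsilon_k\Delta v_k+\varepsilon_k^{-1}f(v_k)\big\|^2\le M .
$$
*Then $e^-(v_k)\to0$ in $L^1$. Along a subsequence, the varifolds with weights $e(v_k)\,dx$ and planes $(\nabla v_k)^\perp$ converge to $\sigma\mu$, where $\mu$ is integral and $\sigma\int|H_\mu|^2\,d\mu\le M$.*

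This does not apply to (2.3) directly, because $W$ is of order one away from the interface.

**Lemma 4.2.** *Let $\varepsilon_k\to0$, and let $(v_k,W_k,\rho_k)$ solve (2.3) with*
$$
E(v_k)+\|W_k\|_{H^1}\le M,\qquad \varepsilon_k^{-1/2}\|\rho_k\|\to0 .
$$
*Then $e^-(v_k)\to0$ in $L^1$. Along a subsequence, $v_k\to u=2\chi_A-1$ in $L^2$ and $e(v_k)\,dx\rightharpoonup\sigma\mu$. Here $\mu\ge|\nabla\chi_A|$ is an integral varifold with $\|H_\mu\|_{L^4(\mu)}\le C(M)$.*

*Proof.* We omit $k$, take it large, and let constants depend on $M$. In the first three steps we assume $d=3$. This includes $d=2$ by regarding functions as independent of $x_3$.

**Uniform bound.** We have $f(r)\ge2(r-1)$ for $r\ge1$, and $f$ is odd. Kato's inequality therefore gives
$$
(2-\varepsilon^2\Delta)(\pm v-1)_+\le\varepsilon|W+\rho| .
$$
The inverse of $2-\varepsilon^2\Delta$ preserves positivity. For $p\ge2$ it maps $L^p$ to $L^\infty$ with norm at most $C\varepsilon^{-3/p}$. Hence
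$$
\|v\|_{L^\infty}\le1+C\big(\varepsilon^{1/2}\|W\|_{L^6}+\varepsilon^{-1/2}\|\rho\|\big)\le\tfrac32 .
$$

**A trace inequality.** Fix $x_0$ and put $y=x-x_0$. Let $\beta\ge0$ be a cutoff supported in $\{|y|<\frac13\}$ and equal to one on $\{|y|\le\frac14\}$. For $X=\beta\,y/|y|$ we compute
$$
\mathsf T(v):DX\ge\frac\beta{|y|}\Big(\frac2\varepsilon F(v)+\varepsilon\Big|\frac y{|y|}\cdot\nabla v\Big|^2\Big)-Ce(v).
$$
Since $X\in H^1\cap L^\infty$, the right-hand side of (2.4) is bounded by $C\|W\|_{H^1}+\|\rho\|\|\nabla v\|\le C$. Thus
$$
\int\frac{F(v)}{\varepsilon\operatorname{dist}(x,x_0)}\,dx\le C\qquad\text{uniformly in }x_0 .
$$
Consequently $p=(1-\Delta)^{-1}(F(v)/\varepsilon)$ is bounded by $C$. It is positive unless $F(v)\equiv0$, in which case the next estimate is trivial. Using $\nabla p\cdot\nabla(\phi^2/p)\le|\nabla\phi|^2$, we obtain
$$
\int\frac{F(v)}\varepsilon\phi^2\le\|p\|_{L^\infty}\int\frac{\phi^2}p(1-\Delta)p\le C\|\phi\|_{H^1}^2\qquad\text{for all }\phi\in H^1 . \tag{4.1}
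$$

**Removing the bulk part.** Let $g$ be the mollification of $W$ at scale $\varepsilon$. Then
$$
\|g\|_{H^1}+\varepsilon^{-1}\|W-g\|+\varepsilon\|\Delta g\|+\varepsilon^{1/2}\|g\|_{L^\infty}\le C .
$$
The function $\hat v=v-\frac12\varepsilon g$ satisfies $|\hat v|\le2$ and $\|\hat v-v\|_\varepsilon\to0$. Since $1-\frac12f'(v)=\frac32(1-v^2)$, Taylor expansion gives
$$
-\varepsilon\Delta\hat v+\varepsilon^{-1}f(\hat v)=(W-g)+\rho+\tfrac12\varepsilon^2\Delta g+\tfrac32(1-v^2)g+O(\varepsilon g^2).
$$
Each term on the right has $L^2$ norm at most $C\varepsilon^{1/2}$. For the fourth term this is (4.1), because $(1-v^2)^2=4F(v)$. So Theorem 4.1 applies to $\hat v$.

By (2.2), we conclude that $e^-(v_k)\to0$ in $L^1$. Along a subsequence, $e(v_k)\,dx\rightharpoonup\sigma\mu$, and $\int\mathsf T(v_k):DX$ converges to $\sigma\,\delta\mu(X)$, where $\delta\mu$ is the first variation. Modica's theorem gives $v_k\to u$ and $\mu\ge|\nabla\chi_A|$.

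**Integrability of the curvature.** We may assume $W_k\rightharpoonup\omega$ in $H^1$. Then (2.4) gives $\sigma\,\delta\mu(X)=(u,\operatorname{div}(\omega X))$.

Since $H_\mu\in L^2(\mu)$ and $d-1\le2$, the monotonicity formula gives $\mu(B_r)\le Cr^{d-1}$; see [26] and [17, Appendix A]. By [20], such a measure satisfies $\int|\phi|\,d\mu\le C\|\phi\|_{W^{1,1}}$ for smooth $\phi$. Applying this to $\phi^4$ and using $H^1\subset L^6$, we get $\|\phi\|_{L^4(\mu)}\le C\|\phi\|_{H^1}$. Thus, for smooth $\phi$,
$$
|(u,\operatorname{div}(\phi X))|=2\Big|\int_{\partial^*A}\phi\,X\cdot\nu\Big|\le C\|\phi\|_{H^1}\|X\|_{L^{4/3}(\mu)} .
$$
Letting $\phi\to\omega$ in $H^1$ proves the bound for $H_\mu$. ∎

### 4.2 Passing to the limit

**Theorem 4.3.** *Let $0<|A_0|<1$ and $P(A_0)<\infty$. Consider solutions $(U_k,W_k)$ of (3.1) on uniformly shape-regular meshes, with*
$$
\varepsilon_k\to0,\qquad \eta_k\to0,\qquad U_k^0\to2\chi_{A_0}-1\text{ in }L^2,\qquad E(U_k^0)\to\sigma P(A_0).
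$$
*Then there is a varifold solution $(u,w)$ with initial set $A_0$ such that, along a subsequence,*

- *$U_k(t)\to u(t)$ in $L^2$, uniformly in $t$;*
- *$\nabla W_k\rightharpoonup\nabla w$ in $L^2(0,T;L^2)$;*
- *$E(U_k(t))\to\mathcal E(t)$ for every $t$.*

*Proof.* We pass to subsequences without mention. Fix $E_*$ such that (3.3) holds for all $k$. Let $v_k(t)$, $\rho_k(t)$ and $\hat\eta_k(t)$ be the piecewise constant functions with values $v^n$, $\rho^n$ and $\eta^n$. Define
$$
G_k=\{t:\ \hat\eta_k(t)\le\eta_k^{1/2},\ \ \varepsilon_k\|\nabla W_k(t)\|\le1\}.
$$
The complement of $G_k$ has measure at most $\eta_k+C\varepsilon_k^2$. We may therefore assume that almost every $t$ lies in $G_k$ for all large $k$. Lemma 3.1 gives
$$
\sup_{t\in G_k}\Big(\varepsilon_k^{-1/2}\|\rho_k(t)\|+\|U_k(t)-v_k(t)\|_{\varepsilon_k}\Big)\to0. \tag{4.2}
$$

**Bound for the potential.** Consider the functions $2\chi_A-1$ with $|A|=|A_0|$ and $\sigma P(A)\le E_*$. They form a compact subset of $L^2$ that contains no constant. So there are finitely many smooth fields $X_j$ such that $\max_j(\cdot,\operatorname{div}X_j)>2$ on this set. By Modica's theorem, mass conservation and (4.2), we have $\max_j(v_k(t),\operatorname{div}X_j)\ge1$ for $t\in G_k$ and large $k$.

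We split $W_k(t)$ in (2.4) into its mean and the remainder, and use these fields. This gives
$$
\|W_k(t)\|_{H^1}\le C\big(1+\|\nabla W_k(t)\|\big)\qquad\text{for }t\in G_k. \tag{4.3}
$$
Hence $\mathbf 1_{G_k}W_k\rightharpoonup w$ in $L^2(0,T;H^1)$ for some $w$, and $\nabla W_k\rightharpoonup\nabla w$.

**Properties i) and ii).** Let $s_k\to t$. By Lemma 3.2, $U_k(s_k)$ converges in distributions to
$$
u(t)=2\chi_{A_0}-1+\Delta\int_0^tw\,ds .
$$
By Modica's theorem the convergence holds in $L^2$, and $u(t)=2\chi_{A_t}-1$ for some set $A_t$. Since $s_k\to t$ was arbitrary, $u$ is continuous and the convergence is uniform.

For $s<s'<t$ and large $k$,
$$
E(U_k(t))+\tfrac12\int_{s'}^t\|\nabla W_k\|^2\le E(U_k(s))+\eta_k .
$$
The energies are non-increasing up to an error of total variation at most $\eta_k$. By Helly's theorem they converge at every $t$ to a non-increasing function $\mathcal E$, and $\mathcal E(t)\ge\sigma P(A_t)$. Fatou's lemma, weak lower semicontinuity and differentiation give $\mathcal E'\le-\frac12D$ for
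$$
D(t)=\max\Big\{\liminf_k\|\nabla W_k(t)\|^2,\ \|\nabla w(t)\|^2\Big\}.
$$

**Property iv).** For almost every $t$, choose a subsequence realizing the lower limit in $D(t)$. By (4.2) and (4.3), Lemma 4.2 applies with $M=C(1+D(t)^{1/2})$. By (2.2), the resulting varifold has mass $\mathcal E(t)/\sigma$.

**Property iii).** Fix $M$. Applying Lemma 4.2 to an arbitrary sequence of times shows that $\|e^-(v_k(t))\|_{L^1}\to0$, uniformly over those $t\in G_k$ with $\|\nabla W_k(t)\|\le M$. The other times in $G_k$ have measure at most $C/M^2$. Therefore $\mathbf 1_{G_k}e^-(v_k)\to0$ in $L^1(\Omega\times(0,T))$.

Put $n_k=-\nabla v_k/|\nabla v_k|$ where $\nabla v_k\ne0$. The measures $\sigma^{-1}\mathbf 1_{G_k}\varepsilon_k|\nabla v_k|^2\,\delta_{n_k}\,dx\,dt$ converge to some $\mathbf V_t\,dt$, and $\mathbf V_t$ has mass $\mathcal E(t)/\sigma$. With $\Theta(r)=\int_{-1}^r\sqrt{2F}$ we have
$$
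\big|\varepsilon_k|\nabla v_k|^2n_k+\nabla\Theta(v_k)\big|\le2|e^-(v_k)|,\qquad \mathsf T(v_k)=\varepsilon_k|\nabla v_k|^2(I-n_k\otimes n_k)-e^-(v_k)I .
$$
Since $\mathbf 1_{G_k}\Theta(v_k)\to\sigma\chi_{A_t}$ in $L^1$, the first relation gives the first identity in (2.6). The second identity follows from the second relation, (2.4) and (4.2), after integration in time against a test function. ∎

### 4.3 Comparison with the classical solution

Fix a classical solution. Let $\mathsf d$ be the signed distance to $\bar\Gamma_t$, negative in $\bar A_t$. Choose $\ell\le\frac14$ such that $\mathsf d$ and the nearest point projection $\pi$ are smooth on $\{|\mathsf d|<4\ell\}$. There we put $\bar\nu=\nabla\mathsf d$, and we extend the velocity by $\bar V=-\partial_t\mathsf d$, so that $\bar\nu\cdot\nabla\bar V=0$.

Let $\beta=\beta(\mathsf d)\in[0,1]$ be a cutoff with $\beta=1$ for $|\mathsf d|\le2\ell$ and $\beta=0$ for $|\mathsf d|\ge3\ell$. Let $J(x,r)$ be the Jacobian of the normal coordinates $(x,r)\mapsto x+r\bar\nu(x)$, where $x\in\bar\Gamma_t$.

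For $a\in C^1(\bar\Gamma_t)$ define
$$
\Psi=\mathrm{id}+\beta\,(a\circ\pi)\,\bar\nu .
$$
We fix $\delta_0$ so small that $\|a\|_{C^1}\le2\delta_0$ implies $|a|\le\ell$, $|D\Psi-I|\le\frac12$ and $J(\cdot,a)\ge\frac12$. We then call $\Psi(\bar A_t)$ the *subgraph* of $a$.

**Theorem 4.4.** *Every varifold solution with initial set $\bar A_0$ satisfies $A_t=\bar A_t$ and $\mathcal E(t)=\sigma P(\bar A_t)$ for all $t\in[0,T]$.*

*Proof.* Constants in this proof depend only on the classical solution. Let $t_*$ be the supremum of the times up to which both identities hold. They hold at $t_*$, because $u$ is continuous, $\mathcal E$ is non-increasing and $\mathcal E\ge\sigma P(A_t)$. Suppose that $t_*<T$.

**The relative energy.** Define
$$
\xi=(1-\mathsf d^2)\beta\bar\nu,\qquad \tilde w=\tfrac\sigma2\operatorname{div}\xi,\qquad \mathcal R(t)=\mathcal E(t)-(u,\tilde w).
$$
Then $\tilde w=\bar w$ on $\bar\Gamma_t$ and $\mathcal R(t_*)=0$. Moreover,
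$$
\mathcal R(t)=\mathcal E(t)-\sigma P(A_t)+\sigma\int_{\partial^*A_t}(1-\xi\cdot\nu)\ \ge0 . \tag{4.4}
$$
The function $(u,\tilde w)$ is absolutely continuous and $\mathcal E$ is non-increasing. Hence $\mathcal R(t)\le\int_{t_*}^t\mathcal R'$, where almost everywhere
$$
\mathcal R'=\mathcal E'+(\nabla w,\nabla\tilde w)-(u,\partial_t\tilde w). \tag{4.5}
$$

**Bad and good times.** By ii), $\mathcal R'\le-\frac12D+C(1+D^{1/2})$. So there is $D_*$ such that $\mathcal R'\le0$ whenever $D>D_*$.

Take $\delta$ from Lemma A.1 for the curvature bound $\Lambda(D_*)$. Decrease it so that it is smaller than the volume of each component of $\Omega\setminus\bar\Gamma_t$, for all $t$. By continuity of $u$ and monotonicity of $\mathcal E$, there is $t^*>t_*$ such that on $[t_*,t^*]$
$$
|A_t\triangle\bar A_t|\le\delta,\qquad \mathcal E(t)/\sigma\le P(\bar A_t)+\delta .
$$
Call $t\in(t_*,t^*)$ *good* if $D(t)\le D_*$ and iii), iv) hold at $t$.

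At a good time, Lemma A.1 shows that $A_t$ is the subgraph of some $a$ with $\|a\|_{C^1}\le\delta_0$, and that $\mathcal E(t)=\sigma P(A_t)$. Hence (2.7) holds on $\Gamma=\partial A_t$. By Lemma A.2, at almost every good time $w$ is harmonic off $\Gamma$ and $\mathcal E'\le-\|\nabla w\|^2$. We fix such a time and prove that $\mathcal R'\le C\mathcal R$.

**The motion of $\xi$.** On $\Gamma$ put $Q=\mathsf d^2+|\nu-\bar\nu|^2$. By (4.4),
$$
\mathcal R\simeq\int_\Gamma Q\simeq\|a\|_{H^1}^2 .
$$
Let $B=\beta\bar V\bar\nu$. The matrix $D\bar\nu$ is symmetric and annihilates $\bar\nu$. Therefore, on $\Gamma$,
$$
\begin{aligned}
\operatorname{div}_\Gamma B&=\bar V\Delta\mathsf d-\nu\cdot\nabla\bar V+O(Q),\\
(\operatorname{div}\xi)\,B\cdot\nu&=\bar V\Delta\mathsf d-2\mathsf d\bar V+O(Q),\\
\partial_t\xi\cdot\nu&=2\mathsf d\bar V-\nu\cdot\nabla\bar V+O(Q).
\end{aligned}
$$
Up to $O(Q)$, the third line is the difference of the first two. By (2.7) with $X=B$,
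$$
(u,\partial_t\tilde w)=\sigma\int_\Gamma\partial_t\xi\cdot\nu=2\int_\Gamma(w-\tilde w)B\cdot\nu+O(\mathcal R).
$$
Inserting this into (4.5) gives
$$
\mathcal R'\le-(\nabla w,\nabla(w-\tilde w))-2\int_\Gamma(w-\tilde w)B\cdot\nu+C\mathcal R. \tag{4.6}
$$

**Comparison of the potentials.** Define
$$
\hat w=\bar w\circ\Psi^{-1},\qquad \vartheta=\tilde w-\tilde w\circ\Psi^{-1},\qquad y=w-\hat w-\vartheta,\qquad \phi=y\circ\Psi .
$$
We have $\|\Psi-\mathrm{id}\|_{H^1}\le C\|a\|_{H^1}$, and so $\|\vartheta\|_{H^1}\le C\|a\|_{H^1}$. The difference $y-(w-\tilde w)=(\tilde w-\bar w)\circ\Psi^{-1}$ is Lipschitz and vanishes on $\Gamma$. Since $w$ is harmonic off $\Gamma$, we may replace $w-\tilde w$ by $y$ in (4.6). This yields
$$
\mathcal R'\le-\|\nabla y\|^2-(\nabla\vartheta,\nabla y)-\Big[(\nabla\hat w,\nabla y)+2\int_\Gamma y\,B\cdot\nu\Big]+C\mathcal R .
$$
Let $\mathsf M=\det D\Psi\,(D\Psi^TD\Psi)^{-1}$. A change of variables and (2.5) show that the bracket equals
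$$
\big((\mathsf M-I)\nabla\bar w,\nabla\phi\big)+2\int_{\bar\Gamma_t}\bar V\phi\,\big(J(\cdot,a)-1\big).
$$
As $\bar w$ is Lipschitz, this is bounded in absolute value by $C\|a\|_{H^1}\|\phi\|_{H^1}$.

It remains to control the mean of $\phi$. On $\Gamma$ we have $\operatorname{div}_\Gamma\bar\nu=\Delta\mathsf d+O(Q)$ and $2\tilde w\,\bar\nu\cdot\nu=\sigma\Delta\mathsf d+O(|\mathsf d|+Q)$. So (2.7) with $X=\beta\bar\nu$ gives
$$
\Big|\int_{\bar\Gamma_t}\phi\,J(\cdot,a)\Big|=\Big|\int_\Gamma(w-\tilde w)\,\bar\nu\cdot\nu\Big|\le C\|a\|_{H^1}.
$$
The Poincaré and trace inequalities then give $\|\phi\|_{H^1}\le C(\|\nabla y\|+\|a\|_{H^1})$. By Young's inequality, $\mathcal R'\le C\mathcal R$.

**Conclusion.** Gronwall's inequality gives $\mathcal R=0$ on $[t_*,t^*]$. By (4.4), $\mathcal E(t)=\sigma P(A_t)$, and $|\nabla\chi_{A_t}|$ is concentrated on $\bar\Gamma_t$. Thus $\chi_{A_t}$ is constant on each component of $\Omega\setminus\bar\Gamma_t$. By the choice of $\delta$ we get $A_t=\bar A_t$. This contradicts the definition of $t_*$. ∎

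### 4.4 Main result: a posteriori error control uniform in $\varepsilon$

The initial error is
$$
\mathcal E_I=\|U^0-\bar u(0)\|+|E(U^0)-\sigma P(\bar A_0)| .
$$

**Theorem 4.5.** *Let $(\bar A_t)$ be a classical solution of the Mullins–Sekerka flow on $[0,T]$. For every $\delta>0$ there is $\delta'>0$, depending only on $\delta$, this solution and the shape-regularity constant, with the following property. If a solution of (3.1) satisfies*
$$
\varepsilon+\eta+\mathcal E_I\le\delta',
$$
*then, for all $n$,*
$$
\|U^n-\bar u(t_n)\|+\|U^n-u_\varepsilon(t_n)\|+|E(U^n)-\sigma P(\bar A_{t_n})|\le\delta .
$$
*Here $u_\varepsilon$ is the solution of (2.1) with initial value $U^0$.*

*Proof.* Otherwise there is a sequence with $\varepsilon+\eta+\mathcal E_I\to0$ that violates the bound. By Theorems 4.3 and 4.4, along a subsequence, $U_k\to\bar u$ uniformly in $L^2$, and $E(U_k(t))\to\sigma P(\bar A_t)$ for each $t$. The latter convergence is uniform, since the limit is continuous and the energies are monotone up to $\eta_k$.

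The exact solutions satisfy (2.3) with $\rho=0$, the exact mass balance and the energy inequality. The proof of Theorem 4.3 therefore applies to them, with $U_k=v_k=u_{\varepsilon_k}$. So they too converge uniformly to $\bar u$, which is a contradiction. ∎

**Remark 4.6.** The proof uses compactness and does not make the dependence of $\delta'$ on $\delta$ explicit, so it gives no convergence rate. The theorem imposes no relation between the element sizes and $\varepsilon$ beyond smallness of the local indicators. In particular, elements much larger than $\varepsilon$ are admitted.

## 5 The sharp mesh condition

### 5.1 Sufficiency

**Theorem 5.1.** *Let the mesh be fixed in time and let $E(U^0)\le E_*$. Assume one of the following.*

*(a) We have $f^n=f(U^n)$, and each step satisfies*
$$
E(U^n)+\tfrac12\tau_n\|\nabla W^n\|^2\le E(U^{n-1}). \tag{5.1}
$$
*Such a step exists for every $\tau_n>0$. For $\tau_n<4\varepsilon^3$ the step is unique, and (5.1) is automatic.*

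*(b) We have $f^n=f(U^{n-1})$ and $\tau\le\varepsilon^3/61$.*

*Then, with $C$ depending only on $E_*$, $T$ and the shape regularity,*
$$
\eta\le C\Big(\frac{h^2}{\varepsilon^3}+h+\tau+\varepsilon^{1/2}\Big).
$$
*Hence, if $\varepsilon\to0$, $\tau\to0$, $h=o(\varepsilon^{3/2})$ and $\mathcal E_I\to0$, the discrete solutions converge to the classical solution. Under the initial conditions of Theorem 4.3, subsequences converge to varifold solutions on any interval $[0,T]$.*

*Proof.* Put $Z=U^n-U^{n-1}$. The first equation of (3.1) gives
$$
(W^n,Z)=-\tau_n\|\nabla W^n\|^2,\qquad \|Z\|^2\le\tau_n\|\nabla W^n\|\|\nabla Z\| .
$$
Testing the second equation with $Z$, we obtain
$$
E(U^n)-E(U^{n-1})\le-\tau_n\|\nabla W^n\|^2-\tfrac\varepsilon2\|\nabla Z\|^2+\tfrac\kappa{2\varepsilon}\|Z\|^2,
$$
where $\kappa=1$ in case (a) and $\kappa=11$ in case (b).

In case (a), Young's inequality gives (5.1) for $\tau_n\le4\varepsilon^3$. For $\tau_n<4\varepsilon^3$, the same test applied to the difference of two solutions gives uniqueness. For arbitrary $\tau_n$ we use a minimizing movement, as in [18]. We minimize $E(U)+\frac12\tau_n\|\nabla W\|^2$ over the discrete pairs that satisfy the first equation of (3.1). After the mean of $W$ is adjusted, the minimizer solves the second equation. Comparison with $(U^{n-1},0)$ gives (5.1). Thus $\eta_E=0$ and $\eta_F^n=0$.

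In case (b), Young's inequality gives (5.1) with the additional term $\frac\varepsilon4\|\nabla Z\|^2$ on the left. So $\eta_E=0$, and
$$
\sum_n\tau_n(\eta_F^n)^2\le2\sum_n\|Z\|^2\le C(\tau/\varepsilon)^{1/2}\le C\varepsilon .
$$

In both cases $\eta_c=0$. To bound $\eta_h^n$, let $-\varepsilon\Delta u^*=r^n$. Up to a constant, $U^n$ is the Ritz projection of $u^*$. The trace inequality gives
$$
\sum_Kh_K\big\|[\partial_\nu U^n]\big\|_{L^2(\partial K)}^2\le C\big(\|\nabla(U^n-u^*)\|^2+h^2\|D^2u^*\|^2\big)\le Ch^2\varepsilon^{-2}\|r^n\|^2 .
$$
Hence $(\eta_h^n)^2\le Ch^4\varepsilon^{-5}\|r^n\|^2$. By (3.3) and (3.4), $\varepsilon\sum_n\tau_n\|r^n\|^2\le C$. This proves the bound for $\eta$, and the remaining assertions follow from Theorems 4.3 and 4.5. ∎

### 5.2 Necessity

The discretization raises the surface tension by an amount of order $h^2/\varepsilon^2$. If the local mesh size varies over a distance $\varepsilon$, this suggests a force of order $h^2/\varepsilon^3$, as for fronts in heterogeneous media [11]. We now prove that this force can pin an interface.

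**Theorem 5.2.** *Let $d\in\{2,3\}$ and $c>0$. There is a smooth set $A$ whose boundary has nonconstant mean curvature, with the following property. For all small $\varepsilon$ there are a mesh with $h\le c\,\varepsilon^{3/2}$ and a finite element function $U_\varepsilon$ such that*

- *the meshes are shape-regular and quasi-uniform, with absolute constants;*
- *$U_\varepsilon\to2\chi_A-1$ in $L^2$, and $E(U_\varepsilon)\to\sigma P(A)$;*
- *$(U^n,W^n)=(U_\varepsilon,0)$ solves both schemes of Theorem 5.1, for any time steps.*

*In particular, the limit is constant in time and does not solve (2.5).*

*Proof.* We start with $d=2$. Put $c_0=c/2$ and $h_0=c_0\varepsilon^{3/2}$. All $o(1)$ terms are uniform in space as $\varepsilon\to0$.

**A one-dimensional mesh.** Let $g$ be smooth and even, with $\frac34\le g\le1$, $g\not\equiv1$, and $g=1$ outside $[-1,1]$. On $\mathbb R/\mathbb Z$, let $\mathsf s(x)$ be the signed distance to $\{\frac14,\frac34\}$, positive on $(\frac14,\frac34)$. We place an even number of nodes $x_i$ that equidistribute the density $g(\mathsf s/\varepsilon)^{-1/2}$, in such a way that
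$$
(x_{i+1}-x_i)^2=h_0^2\big(g(\mathsf s(x_i)/\varepsilon)+o(1)\big).
$$

**One-dimensional barriers.** Let $q(z)=\tanh(z/\sqrt2)$, so that $q''=f(q)$, and put
$$
\Sigma(b)=\int_{\mathbb R}g(z-b)\,q''(z)^2\,dz .
$$
Since $\Sigma(0)<\lim_{b\to\infty}\Sigma(b)$, we can fix $b>0$ with $\Sigma'(b)>0$. Set $\gamma=c_0^2\Sigma'(b)/48>0$, and consider
$$
-q_1''+f'(q)q_1=\gamma-\tfrac1{12}c_0^2\,g(z-b)f'(q)q''. \tag{5.2}
$$
We have $f'(q)q'=q'''$ and $\int g(z-b)q'''q''\,dz=\frac12\Sigma'(b)$. So the right-hand side of (5.2) is orthogonal to $q'$. Hence (5.2) has a bounded solution $q_1$. At $\pm\infty$, $q_1-\gamma/2$ and its derivatives decay exponentially; see [1].

Define
$$
v^\pm(x)=\pm(q+\varepsilon q_1)\big(b\pm\mathsf s(x)/\varepsilon\big).
$$
We cut these functions off so that $v^\pm=\operatorname{sign}\mathsf s\pm\varepsilon\gamma/2$ for $|\mathsf s|\ge\frac18$. This changes them, and their derivatives, by exponentially small amounts. For small $\varepsilon$ we have $v^-<v^+$. Indeed, the shift by $b$ gives this for bounded $\mathsf s/\varepsilon$, and the sign of the limit of $q_1$ gives it for large $|\mathsf s|/\varepsilon$.

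Let $U^\pm$ be the nodal interpolants of $v^\pm$, and let $\varphi_i$ be the hat functions. In one dimension $\int(U^+)'\varphi_i'=-\int(v^+)''\varphi_i$. Therefore
$$
E'(U^+)\varphi_i=\int\Big(-\varepsilon(v^+)''+\frac{f(v^+)}\varepsilon+\frac{f(U^+)-f(v^+)}\varepsilon\Big)\varphi_i .
$$
The first two terms add up to the left-hand side of (5.2), up to $O(\varepsilon)$. On $[x_i,x_{i+1}]$,
$$
U^+-v^+=\tfrac12(x-x_i)(x_{i+1}-x)\,(v^+)''+O(h_0^3/\varepsilon^3).
$$
The mean of $\frac12(x-x_i)(x_{i+1}-x)$, weighted by either hat function, is $\frac1{12}(x_{i+1}-x_i)^2$. Since $h_0^3/\varepsilon^4\to0$, the third term contributes
$$
\Big(\tfrac1{12}c_0^2\,g(\mathsf s/\varepsilon)f'(q)q''+o(1)\Big)\int\varphi_i ,
$$
evaluated at $x_i$. The computation for $U^-$ is the same, because $f$ is odd and $g$ is even. By (5.2),
$$
E'(U^\pm)\varphi_i=(\pm\gamma+o(1))\int\varphi_i . \tag{5.3}
$$

**An acute mesh.** Let $h_1=1/\lceil1/h_0\rceil$. Triangulate $\Omega$ with the nodes $(x_i,(j+\frac i2)h_1)$, joining each node to its two nearest neighbours in its own column and in each adjacent column. For small $\varepsilon$ all angles lie between $50^\circ$ and $70^\circ$.

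The functions $U^\pm(x)$ are finite element functions on this mesh. The mesh is invariant under vertical shifts by $h_1$, and the hat functions of column $i$ add up to $\varphi_i(x)$. So (5.3) also holds for the two-dimensional hat functions.

**Bending.** For small $\alpha>0$ consider the curve $\Upsilon(y)=(\frac14+\alpha\sin2\pi y,\,y)$, with unit normal $n(y)$ close to $e_1$. Choose a diffeomorphism $\Phi$ of $\Omega$ with $\|\Phi-\mathrm{id}\|_{C^2}\le C\alpha$ such that
$$
\Phi(x,y)=\Upsilon(y)+(x-\tfrac14)n(y)\ \text{ for }|x-\tfrac14|\le\tfrac16,\qquad \Phi=\mathrm{id}\ \text{ for }|x-\tfrac34|\le\tfrac16 .
$$
Let $A=\Phi\big((\frac14,\frac34)\times\mathbb R/\mathbb Z\big)$. We map the mesh, and the functions $U^\pm$, by the piecewise affine interpolant $\Phi_h$ of $\Phi$. For small $\alpha$ the new mesh is still uniformly acute.

Put $j=\det D\Phi$ and $\mathsf M=j\,(D\Phi^TD\Phi)^{-1}$. In both strips the columns of $D\Phi$ are orthogonal and the first is a unit vector. Hence $\mathsf Me_1=je_1$ there. Outside the strips $\nabla U^\pm=0$.

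Pull $E'(U^\pm)\varphi_p$ back to the unbent mesh, where $p$ is a node. On the patch of $p$, the coefficients belonging to $\Phi_h$ differ from $\mathsf M(p)$ and $j(p)$ by $O(\alpha h_0)$. Moreover, $\varepsilon|\nabla U^\pm|\le C$ and $|\nabla\varphi_p|\le C/h_0$. Thus (5.3) gives, on the bent mesh,
$$
E'(U^\pm)\varphi_p=\big(\pm\gamma\,j(p)+O(\alpha)+o(1)\big)\int\varphi_p ,
$$
where the last integral is taken over the unbent mesh. We fix $\alpha$ small compared with $\gamma$. Then, for all small $\varepsilon$ and all nodes $p$,
$$
E'(U^+)\varphi_p>0>E'(U^-)\varphi_p . \tag{5.4}
$$

**The pinned solution.** Let $U_\varepsilon$ minimize $E$ among the finite element functions with $U^-\le U\le U^+$. For adjacent nodes $p\ne p'$, acuteness gives
$$
E''(U)(\varphi_p,\varphi_{p'})\le-C^{-1}\varepsilon+Ch_0^2/\varepsilon<0 .
$$
So $E'(U)\varphi_p$ is non-increasing in the nodal values at all other nodes.

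If $U_\varepsilon(p)=U^+(p)$, it follows from (5.4) that $E'(U_\varepsilon)\varphi_p\ge E'(U^+)\varphi_p>0$. Lowering the value at $p$ would then reduce the energy, which is impossible. In the same way $U_\varepsilon(p)\ne U^-(p)$. Thus no constraint is active, and $E'(U_\varepsilon)$ vanishes on the finite element space. This means that $(U_\varepsilon,0)$ is a stationary solution of (3.1).

Both barriers converge to $2\chi_A-1$, and so does $U_\varepsilon$. Pulling back the energy gives
$$
E(U_\varepsilon)\le E(U^+)\to\sigma\int_0^1\big(j(\tfrac14,y)+j(\tfrac34,y)\big)\,dy=\sigma P(A).
$$
Modica's theorem gives the opposite inequality in the limit. A stationary solution of (2.5) has constant $\bar w$, and hence constant mean curvature. So $A$ is not one.

**Three dimensions.** Extrude the mesh in layers of thickness $h_1$. Split the prisms into tetrahedra using a fixed ordering of the planar nodes, in the same way in every layer. Extend $U_\varepsilon$ constantly in $x_3$. By translation invariance, its residual is the same for all hat functions above a given planar node. These residuals add up to the planar residual, which is zero. In both dimensions the element diameters are below $2h_0=c\,\varepsilon^{3/2}$. ∎

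**Remark 5.3.** For $\tau<4\varepsilon^3$ the pinned solution is the only solution of the implicit scheme with these initial data, so reducing the time step does not help. Discrete phase field energies already approximate the perimeter when $h=o(\varepsilon)$; see [5]. Theorem 5.2 shows that this does not suffice for the dynamics. The example needs a mesh size that varies inside the interfacial layer. We leave open whether exactly uniform meshes admit a weaker condition.

## A Two lemmas on graphs

We use the notation of Section 4.3. We also use Allard's theorem [2], [26, Theorem 24.2], in the following form. Let $\mu$ be an integral varifold and $x\in\operatorname{spt}\mu$. Suppose that the density ratio of $\mu$ in $B_r(x)$ is sufficiently close to one, and that $r^\theta\|H_\mu\|_{L^4(\mu)}$ is sufficiently small, where $\theta=1-\frac{d-1}4$. Then, in a concentric ball of comparable radius, $\mu$ is a $C^{1,\theta}$ graph of multiplicity one, with uniformly bounded scaled norm.

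**Lemma A.1.** *For each $\Lambda_*$ there is $\delta>0$ with the following property. Let $t\in[0,T]$, and let $\mu\ge|\nabla\chi_A|$ be an integral varifold with*
$$
\|H_\mu\|_{L^4(\mu)}\le\Lambda_*,\qquad |A\triangle\bar A_t|\le\delta,\qquad \mu(\Omega)\le P(\bar A_t)+\delta .
$$
*Then $A$ is the subgraph of some $a$ with $\|a\|_{C^1}\le\delta_0$, and $\mu=|\nabla\chi_A|$.*

*Proof.* Suppose that there are counterexamples $(s_j,A_j,\mu_j)$ with $\delta\to0$ and $s_j\to t$. Each weak limit of $\mu_j$ dominates $|\nabla\chi_{\bar A_t}|$ and has mass at most $P(\bar A_t)$. So it equals $|\nabla\chi_{\bar A_t}|$.

The monotonicity formula gives $\mu_j(B_r(x))\ge C^{-1}r^{d-1}$ for $x\in\operatorname{spt}\mu_j$ and small $r$. Hence the supports converge to $\bar\Gamma_t$ in the Hausdorff distance.

For a small fixed $r$ and large $j$, Allard's theorem therefore applies at every point of $\operatorname{spt}\mu_j$. The uniform $C^{1,\theta}$ bounds and the Hausdorff convergence show that $\mu_j$ is a multiplicity-one normal graph over $\bar\Gamma_{s_j}$, whose height tends to zero in $C^1$.

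Finally, $\chi_{A_j}$ is constant on each component of the complement of this graph. Since $|A_j\triangle\bar A_{s_j}|\to0$, the set $A_j$ is the subgraph for large $j$. This is a contradiction. ∎

**Lemma A.2.** *In the proof of Theorem 4.4, at almost every good time $t$, the function $w(t)$ is harmonic in $\Omega\setminus\Gamma$ and $\mathcal E'(t)\le-\|\nabla w(t)\|^2$.*

*Proof.* Almost every good time $t$ has the following three properties:

- $\mathcal E$ is differentiable at $t$;
- $u$ is differentiable in $H^{-1}$ at $t$, with derivative $\Delta w(t)$;
- $t$ is a limit of good times $s<t$.

Fix such a time, write $w=w(t)$, and let constants depend on $t$.

**Harmonicity.** Let $\phi\ge0$ be smooth and supported in $A_t$. The function $s\mapsto(u(s),\phi)$ has a maximum at $s=t$, so $(\nabla w,\nabla\phi)=0$. In the complement of $\overline{A_t}$ the same argument applies with a minimum.

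**Chain rule.** Let $s\uparrow t$ through good times. For $s$ near $t$, the sets $A_t$ and $A_s$ are subgraphs over the same surface $\bar\Gamma_t$. Call their heights $a$ and $a+b$. Both have $C^1$ norm at most $2\delta_0$.

The area of a normal graph is an integral functional $\mathcal A(a)$. Its integrand is smooth, and uniformly convex in $\nabla a$ on bounded sets. Taylor expansion and Young's inequality give
$$
\mathcal E(s)-\mathcal E(t)\ge\sigma\mathcal A'(a)b+C^{-1}\|b\|_{H^1}^2-C\|b\|_{L^2}^2. \tag{A.1}
$$
We write $wJ$ in normal coordinates. By (2.7) with $X=\beta\,(b\circ\pi)\,\bar\nu$, and by a change of variables,
$$
\sigma\mathcal A'(a)b=2\int_{\bar\Gamma_t}(wJ)(x,a)\,b,\qquad (w,u(s)-u(t))=2\int_{\bar\Gamma_t}\int_a^{a+b}(wJ)(x,r)\,dr .
$$
The Cauchy–Schwarz inequality, first in $r$ and then in $x$, gives
$$
\big|\sigma\mathcal A'(a)b-(w,u(s)-u(t))\big|\le C\|w\|_{H^1(A_s\triangle A_t)}\|b\|_{L^3}^{3/2}=o(1)\,\|b\|_{L^3}^{3/2}, \tag{A.2}
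$$
because $|A_s\triangle A_t|\to0$.

Next we test $u(s)-u(t)$ with $\beta\,(b\circ\pi)$. Since $\|u(s)-u(t)\|_{H^{-1}}\le C(t-s)$, we get
$$
\|b\|_{L^2}^2\le C(t-s)\|b\|_{H^1}.
$$
The surface $\bar\Gamma_t$ has dimension at most two, so the Gagliardo–Nirenberg inequality gives
$$
\|b\|_{L^3}^3\le C\|b\|_{L^2}^2\|b\|_{H^1}\le C(t-s)\|b\|_{H^1}^2 .
$$
The error terms in (A.1) and (A.2) are therefore at most $o(1)(t-s)^{1/2}\|b\|_{H^1}$. We absorb them by Young's inequality and obtain
$$
\mathcal E(s)-\mathcal E(t)\ge(w,u(s)-u(t))-o(t-s)=(t-s)\|\nabla w\|^2-o(t-s).
$$
Dividing by $t-s$ proves the claim. ∎

## References

[1] N. D. Alikakos, P. W. Bates, X. Chen. Convergence of the Cahn–Hilliard equation to the Hele-Shaw model. *Arch. Rational Mech. Anal.* 128 (1994).

[2] W. K. Allard. On the first variation of a varifold. *Ann. of Math.* 95 (1972).

[3] S. Bartels, R. Müller. A posteriori error controlled local resolution of evolving interfaces for generalized Cahn–Hilliard equations. *Interfaces Free Bound.* 12 (2010).

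[4] S. Bartels, R. Müller, C. Ortner. Robust a priori and a posteriori error analysis for the approximation of Allen–Cahn and Ginzburg–Landau equations past topological changes. *SIAM J. Numer. Anal.* 49 (2011).

[5] G. Bellettini, M. Paolini, C. Verdi. Γ-convergence of discrete approximations to interfaces with prescribed mean curvature. *Rend. Lincei Mat. Appl.* 1 (1990).

[6] F. Bethuel, H. Brezis, G. Orlandi. Asymptotics for the Ginzburg–Landau equation in arbitrary dimensions. *J. Funct. Anal.* 186 (2001).

[7] N. Bullerjahn, M. Lantelme. A posteriori error estimates for the bulk–surface Cahn–Hilliard system with dynamic boundary conditions. arXiv preprint, November 2026.

[8] J. W. Cahn, J. E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. *J. Chem. Phys.* 28 (1958).

[9] X. Chen. Spectrum for the Allen–Cahn, Cahn–Hilliard, and phase-field equations for generic interfaces. *Comm. Partial Differential Equations* 19 (1994).

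[10] X. Chen. Global asymptotic limit of solutions of the Cahn–Hilliard equation. *J. Differential Geom.* 44 (1996).

[11] N. Dirr, N. K. Yip. Pinning and de-pinning phenomena in front propagation in heterogeneous media. *Interfaces Free Bound.* 8 (2006).

[12] X. Feng, A. Prohl. Numerical analysis of the Cahn–Hilliard equation and approximation for the Hele-Shaw problem. *Interfaces Free Bound.* 7 (2005).

[13] X. Feng, H. Wu. A posteriori error estimates for finite element approximations of the Cahn–Hilliard equation and the Hele-Shaw flow. *J. Comput. Math.* 26 (2008).

[14] J. Fischer, S. Hensel, T. Laux, T. M. Simon. A weak-strong uniqueness principle for the Mullins–Sekerka equation. arXiv:2404.02682.

[15] H. Gao, X. Li, X. Li. Optimal error estimates with polynomial dependence on $\epsilon^{-1}$ for mixed finite element methods of the Cahn–Hilliard–Navier–Stokes system. arXiv:2611.06174.

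[16] S. Hensel, K. Stinson. Weak solutions of Mullins–Sekerka flow as a Hilbert space gradient flow. *Arch. Ration. Mech. Anal.* 248 (2024).

[17] E. Kuwert, R. Schätzle. Removability of point singularities of Willmore surfaces. *Ann. of Math.* 160 (2004).

[18] S. Luckhaus, T. Sturzenhecker. Implicit time discretization for the mean curvature flow equation. *Calc. Var. Partial Differential Equations* 3 (1995).

[19] C. Makridakis, R. H. Nochetto. Elliptic reconstruction and a posteriori error estimates for parabolic problems. *SIAM J. Numer. Anal.* 41 (2003).

[20] N. G. Meyers, W. P. Ziemer. Integral inequalities of Poincaré and Wirtinger type for BV functions. *Amer. J. Math.* 99 (1977).

[21] L. Modica. The gradient theory of phase transitions and the minimal interface criterion. *Arch. Rational Mech. Anal.* 98 (1987).

[22] R. H. Nochetto, C. Verdi. Convergence past singularities for a fully discrete approximation of curvature-driven interfaces. *SIAM J. Numer. Anal.* 34 (1997).

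[23] R. L. Pego. Front migration in the nonlinear Cahn–Hilliard equation. *Proc. Roy. Soc. London Ser. A* 422 (1989).

[24] M. Röger, R. Schätzle. On a modified conjecture of De Giorgi. *Math. Z.* 254 (2006).

[25] M. Röger, Y. Tonegawa. Convergence of phase-field approximations to the Gibbs–Thomson law. *Calc. Var. Partial Differential Equations* 32 (2008).

[26] L. Simon. *Lectures on Geometric Measure Theory.* Australian National University, 1983.

[27] Y. Tonegawa. A diffused interface whose chemical potential lies in a Sobolev space. *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 4 (2005).

[28] R. Verfürth. Robust a posteriori error estimators for a singularly perturbed reaction-diffusion equation. *Numer. Math.* 78 (1998).
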